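\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\1}[1]{\mathds{1}_{\{{#1}\}}}
\newcommand{\PP}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\EE}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\EEc}[2]{\mathbb{E}\left[#1\,\middle|\,#2\right]}

\title{Sharp Tail Bounds by Lowering the Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $n$ independent nonnegative random variables $X_i$, each of mean at
most one. We give a short proof of the sharp inequality
\[
    \PP{\sum_{i=1}^nX_i\ge t}\le 1-\left(1-\frac1t\right)^n,
    \qquad t\ge 2n+1,
\]
of Strack and Westermann. The proof is one induction on the number of summands,
in which the threshold is allowed to decrease. It works directly with the given
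distributions, in the given order, and needs neither a reduction to two-point
laws nor a covariance argument. A variant of the induction covers all
$t\ge n+1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_n=X_1+\cdots+X_n$ be a sum of independent nonnegative random variables
whose means are at most one. How large can $\PP{S_n\ge t}$ be for $t>n$? It is
at most $n/t$ by Markov's inequality. On the other hand, if every summand equals
$t$ with probability $1/t$ and vanishes otherwise, then $S_n<t$ exactly when all
summands vanish, so that
\begin{equation}\label{eq:example}
    \PP{S_n\ge t}=1-\left(1-\frac1t\right)^n.
\end{equation}
Strack and Westermann \cite{SW} proved that this example is extremal for
$t\ge2n+1$. The purpose of this note is to give a simpler proof of their theorem.

The problem goes back to Samuels \cite{Sam66}, who conjectured the answer for
arbitrary prescribed means and later showed that \eqref{eq:example} is extremal
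for $n\ge5$ and $t\ge n(n-1)$ \cite{Sam69}. The case $t=n+1$ is associated with
Feige \cite{Fei}. To reach a threshold linear in $n$, Strack and Westermann pass
to two-point distributions, relax independence to obtain a dynamic program, and
bound its value by separate arguments for small and for large jumps.

Like Ling \cite{Lin}, we remove the summands one at a time while keeping a lower
bound on the conditional shortfall
\[
    \EEc{t-S_n}{S_n<t}.
\]
The main idea here is to lower the threshold instead of searching for a suitable
summand to remove. The conditional shortfall of $S_n$ at $t$ is a weighted
average of conditional shortfalls of $S_{n-1}$ at thresholds $r\le t$, so one of
these is at least as large. We have no control over which $r$ this is. None is
needed, because the induction bounds $\EE{(1-S_n/t)_+}$ from below, and this
quantity is nondecreasing in $t$.

\subsection{Recent Work}

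The inequality is now known for all $t\ge n+1$. Fu et al.~\cite{Fu} derived it
from a theorem of Vlassis and Thomas \cite{VT} and a Gr\"unbaum-type inequality
for convex bodies; see Nie and Wei \cite{NW} for $t=n+1$. Ling \cite{Lin} proved
Samuels' conjecture in full, and Han and Nie \cite{HN} obtained a sharp
refinement.

The simplest earlier proof known to us is that of Milojevi\'c and Sudakov
\cite{MS}, who credit a simplification of Ling's argument by Han. It has four
steps.
\begin{enumerate}
    \item Reduce to two-point distributions, by approximation and linear
    programming.
    \item Expand the variance of $S_n$ given $S_n<t$ into covariances, to find a
    summand that can be frozen at its lower value without decreasing the
    conditional shortfall.
    \item Bound the change in $\PP{S_n<t}$ caused by such a move.
    \item Multiply these bounds and estimate the product, using a telescoping
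    sum and Bernoulli's inequality.
\end{enumerate}
Han and Nie avoid step (1) by truncating summands. This requires an integral
representation of the covariances and a possibly infinite sequence of moves.

\subsection{Remark on what is new}

The use of the conditional shortfall, and the plan of preserving it as summands
are removed, are due to Ling. Our estimate for the cost of removing one summand
is a form of step (3); compare \cite[Lemma~1]{MS} and \cite[Lemma~2.2]{HN}. What
we add is the moving threshold, together with an induction hypothesis that
tolerates it. Step (1) then disappears, step (2) is replaced by the fact that
some value is at least the average, and the product in step (4) becomes a power
of a single number.

The earlier argument uses steps (1) and (2) whatever the value of $t$. To show
that their removal does not depend on the restriction $t\ge2n+1$, we recover the
whole range $t\ge n+1$ in Section~\ref{sec:extension}. That section is not needed
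for Theorem~\ref{thm:main}. None of our proofs relies on a result from the works
cited.

\section{Main Result and Proof Strategy}

\begin{theorem}[Strack and Westermann]\label{thm:main}
Suppose that $X_1,\ldots,X_n$, $n\ge1$, are independent and nonnegative, with
$\EE{X_i}\le1$ for each $i$. If $t\ge2n+1$, then
\[
    \PP{\sum_{i=1}^nX_i\ge t}\le1-\left(1-\frac1t\right)^n.
\]
The two sides agree when $\PP{X_i=t}=1/t$ and $\PP{X_i=0}=1-1/t$ for each $i$.
\end{theorem}

\subsection*{Good thresholds}

For $0\le k\le n$ and $s\in\R$, write $S_k:=X_1+\cdots+X_k$, with $S_0:=0$, and
\[
    F_k(s):=\PP{S_k<s},\qquad H_k(s):=\EE{(s-S_k)_+}.
\]
Taking expectations in $s-S_k\le(s-S_k)_+\le s\1{S_k<s}$ gives
\begin{equation}\label{eq:basic}
    s-k\le H_k(s)\le sF_k(s).
\end{equation}
Fix a number $c>1$. We call a threshold $s$ \emph{$k$-good} if
\[
    H_k(s)\ge cF_k(s)>0,
\]
that is, if $\EEc{s-S_k}{S_k<s}$ is defined and at least $c$. Good thresholds are
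positive, since $S_k\ge0$.

\begin{lemma}[Lowering the threshold]\label{lem:lower}
If $k\ge1$ and $s$ is $k$-good, then some $r\le s$ is $(k-1)$-good.
\end{lemma}

\subsection*{A bound on the expected shortfall}

The lemma allows us to remove the summands one by one, losing a factor $1-1/c$
each time.

\begin{proposition}\label{prop:shortfall}
If $s$ is $k$-good, then $H_k(s)\ge s\left(1-\frac1c\right)^k$.
\end{proposition}

Both statements are proved in Section~\ref{sec:proofs}. The theorem follows by
taking the largest $c$ for which $t$ is $n$-good.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:basic} we have $n+1\le t-n\le H_n(t)\le tF_n(t)$. Hence
$0<F_n(t)\le1$, and $c:=H_n(t)/F_n(t)$ satisfies $n+1\le c\le t$. For this $c$
the threshold $t$ is $n$-good, so Proposition~\ref{prop:shortfall} gives
\[
    \PP{S_n<t}=\frac{H_n(t)}{c}
    \ge t\cdot\frac1c\left(1-\frac1c\right)^n
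    \ge t\cdot\frac1t\left(1-\frac1t\right)^n
    =\left(1-\frac1t\right)^n.
\]
The second inequality holds because $u(1-u)^n$, whose derivative is
$(1-u)^{n-1}(1-(n+1)u)$, increases on $[0,\frac1{n+1}]$. The statement about
equality is \eqref{eq:example}.
\end{proof}

\section{Proofs of the Remaining Results}\label{sec:proofs}

\subsection{Averaging}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Put $R:=s-X_k\le s$. By independence,
\[
    \EE{H_{k-1}(R)-cF_{k-1}(R)}=H_k(s)-cF_k(s)\ge0,
    \qquad \EE{F_{k-1}(R)}=F_k(s)>0.
\]
Suppose no $r\le s$ is $(k-1)$-good. Then $H_{k-1}(R)-cF_{k-1}(R)$ is negative on
the event $\{F_{k-1}(R)>0\}$, which has positive probability. Outside this event
both terms vanish. The first expectation is therefore negative, a contradiction.
\end{proof}

\subsection{Induction}

\begin{proof}[Proof of Proposition~\ref{prop:shortfall}]
We use induction on $k$, with $c$ fixed. For $k=0$ we have $H_0(s)=s$. For
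$k\ge1$, Lemma~\ref{lem:lower} provides a $(k-1)$-good threshold $r\in(0,s]$, and
\begin{align*}
\frac{H_k(s)}{s}=\EE{\left(1-\frac{S_k}{s}\right)_+}
&\ge\EE{\left(1-\frac{S_k}{r}\right)\1{S_{k-1}<r}}
    &&\text{$S_k\ge0$ and $r\le s$}\\
&=\frac{H_{k-1}(r)-\EE{X_k}F_{k-1}(r)}{r}
    &&\text{independence}\\
&\ge\left(1-\frac1c\right)\frac{H_{k-1}(r)}{r}
    &&\text{$\EE{X_k}\le1$, $r$ good}\\
&\ge\left(1-\frac1c\right)^k
    &&\text{induction.}\qedhere
\end{align*}
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\subsection{Extension to $t\ge n+1$}\label{sec:extension}

A different induction hypothesis gives the larger range treated in
\cite{Fu,Lin,MS}, again from Lemma~\ref{lem:lower} alone. Write $q:=1-1/c$.

\begin{proposition}\label{prop:extension}
If $s\le k+c$ and some threshold not exceeding $s$ is $k$-good, then
\[
    H_k(s)\ge c\,q^{k+c-s}.
\]
\end{proposition}

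\begin{proof}
Every $0$-good threshold is at least $c$. So for $k=0$ the hypotheses force
$s=c$, and $H_0(c)=c$.

Let $k\ge1$. Lemma~\ref{lem:lower} gives a $(k-1)$-good threshold $r\le s$. By
\eqref{eq:basic} the threshold $k-1+c$ is also $(k-1)$-good, so we may assume
$r\le k-1+c$. For every $y\in\R$, independence and $\EE{X_k}\le1$ give
\begin{equation}\label{eq:step}
    H_k(s)\ge\EE{(s-S_k)\1{S_{k-1}<y}}\ge H_{k-1}(y)-(y-s+1)F_{k-1}(y).
\end{equation}
If $r\le s-1$, take $y=s-1$. The induction hypothesis applies at $s-1$ and yields
$H_k(s)\ge H_{k-1}(s-1)\ge c\,q^{k+c-s}$. Otherwise $m:=r-s+1$ lies in $(0,1]$.
Taking $y=r$, and using Bernoulli's inequality $1-m/c\ge q^m$ and the induction
hypothesis at $r$, we get
\[
    H_k(s)\ge\left(1-\frac mc\right)H_{k-1}(r)
    \ge q^m\cdot c\,q^{k-1+c-r}=c\,q^{k+c-s}.\qedhere
\]
\end{proof}

\begin{theorem}[Fu et al.]\label{thm:extension}
The conclusion of Theorem~\ref{thm:main} holds for every $t\ge n+1$.
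\end{theorem}

\begin{proof}
We may assume $F_n(t)<1$. Put $\delta:=t-n\ge1$. By \eqref{eq:basic} we have
$F_n(t)>0$, and $c:=H_n(t)/F_n(t)$ satisfies $\delta<c\le t$. Thus $t$ is
$n$-good and $t\le n+c$, so Proposition~\ref{prop:extension} gives
\begin{equation}\label{eq:final}
    \PP{S_n<t}=\frac{H_n(t)}c\ge\left(1-\frac1c\right)^{c-\delta}
    \ge\left(1-\frac1t\right)^{t-\delta}=\left(1-\frac1t\right)^n.
\end{equation}
For the second inequality, note that on $x>1$ the derivative of
$(x-\delta)\log(1-1/x)$ is
\[
    \log\left(1-\frac1x\right)+\frac{x-\delta}{x(x-1)}
    \le-\frac1x+\frac1x=0.\qedhere
\]
\end{proof}

The intermediate bound in \eqref{eq:final} is the one reached in \cite{Lin} and
\cite{MS} for two-point summands, and the closing derivative computation also
appears in \cite{SW}.

\begin{thebibliography}{FHW{$^+$}26}

\bibitem[Fei06]{Fei}
U.~Feige, \emph{On sums of independent random variables with unbounded variance
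and estimating the average degree in a graph}, SIAM J. Comput. \textbf{35}
(2006), 964--984.

\bibitem[FHW{$^+$}26]{Fu}
W.~Fu, Y.~Han, G.~Wang, J.~Yan, P.~Zhang, and Z.~Zhou, \emph{Sharp
small-deviation inequalities for sums of independent nonnegative random
variables}, arXiv:2607.23980, 2026.

\bibitem[HN26]{HN}
Y.~Han and Z.~Nie, \emph{A sharp refinement of Samuels' inequality via cap
moves}, arXiv:2608.22816, 2026.

\bibitem[Lin26]{Lin}
Z.~Ling, \emph{On Samuels' conjecture}, arXiv:2608.18392, 2026.

\bibitem[MS26]{MS}
A.~Milojevi\'c and B.~Sudakov, \emph{Perfect matchings in hypergraphs and
Feige's inequality}, arXiv:2610.10380, 2026.

\bibitem[NW26]{NW}
Z.~Nie and J.~Wei, \emph{On Feige's conjecture}, arXiv:2607.24528, 2026.

\bibitem[Sam66]{Sam66}
S.~M. Samuels, \emph{On a Chebyshev-type inequality for sums of independent
random variables}, Ann. Math. Statist. \textbf{37} (1966), 248--259.

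\bibitem[Sam69]{Sam69}
S.~M. Samuels, \emph{The Markov inequality for sums of independent random
variables}, Ann. Math. Statist. \textbf{40} (1969), 1980--1984.

\bibitem[SW26]{SW}
P.~Strack and J.~M. Westermann, \emph{Sharp tail bounds beyond twice the mean},
arXiv:2608.06317, 2026.

\bibitem[VT26]{VT}
N.~Vlassis and P.~Thomas, \emph{An exact distribution-free test for means of
nonnegative random variables}, preprint, 2026.

\end{thebibliography}

\end{document}
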